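\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\eps{\varepsilon}
\def\qed{\hfill$\square$\medskip}
\def\proof{\noindent{\bf Proof.} }

\title{The computational threshold for backward equations and optimal
control of interacting point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider backward stochastic differential equations (BSDEs) driven by
$n$ interacting marked point processes, and the related non-markovian
control problems. We identify the time horizon $T_c$ at which the curse of
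dimensionality sets in: it is the explosion time of a scalar Riccati
equation. For $T<T_c$ a Monte Carlo method computes the value per process,
to any fixed accuracy, at a cost polynomial in $n$. For localized
interactions, including all graphs of bounded degree, the cost is
polynomial in $n$ and in the inverse accuracy jointly, and the cost of
evaluating the feedback does not depend on $n$. For $T>T_c$ a fixed
accuracy requires exponentially many evaluations of the data, and is NP-hard
to attain on graphs of bounded degree. When the processes interact only
through the cost, $T_c=1/(\kappa\lambda)$, where $\lambda$ is the strength
of the interaction and $\kappa$ is the Lipschitz constant of the gradient of
the hamiltonian. This value is exact for every hamiltonian. With two
actions per process the problem is NP-hard for every $T>0$, on graphs of
degree four.
\end{abstract}

\section{Introduction}

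The aim of this paper is to determine when a backward stochastic
differential equation (BSDE) driven by a large number of point processes,
and the corresponding optimal control problem, can be solved at a cost which
is polynomial in that number.

Confortola and Fuhrman \cite{CF} showed that intensity control problems of
the type treated in \cite{B}, with general path-dependent coefficients, are
solved by a BSDE driven by the associated random measure. They mentioned
computation as a possible use of this approach. In the typical applications,
such as networks of queues, the obstacle to computation is dimension. A
system of $n$ components has a compensator of order $n$ and an action space
of the form $U^n$. The contraction estimates for the BSDE then carry a
factor $e^{cn}$, however short the horizon.

Several Monte Carlo methods avoid discretizing the state space. Sparse
sampling \cite{KMN} has a cost exponential in the number of transitions,
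which here is of order $n$. Multilevel Picard methods \cite{HJK} and the
recent method of \cite{NMC} have polynomial cost for semilinear heat
equations with Lipschitz dependence on the gradient. They need a Lipschitz
constant which stays bounded as the dimension grows, and this fails for a sum
of $n$ hamiltonians. For controlled networks in discrete time, policies
depending on a bounded neighbourhood are studied in \cite{QWL}. They are
shown to be nearly optimal in \cite{ZQ}, under entropy regularization and a
condition of weak interaction, but they are stored in tables whose size is
exponential in the size of the neighbourhood. We also refer to \cite{GGW}
for static decision networks and to \cite{JL}, \cite{JNT} for decentralized
control of diffusions. None of these works locates the boundary of
tractability. Exact boundaries are known for partition functions of spin
systems, see \cite{W}, \cite{S}, \cite{SS}, \cite{GKK}. In control terms
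these correspond to the entropic running cost, for which the Bellman equation
can be linearized. We are not aware of an earlier result of this type for
general hamiltonians.

We consider $n$ sites, each carrying a point process with marks in a finite
set $F$. We write $X_t$ for the whole history up to time $t$ and $q$ for the
compensated random measure. The equation is
\begin{equation}\label{bsde}
Y_t+\sum_{k,y}\int_t^T Z^k_s(y)\,q(ds,k,y)
=g(X_T)+\sum_{k=1}^n\int_t^T\Big(f^k(s,X_{s-},Z_s^k)-\sum_y Z^k_s(y)\Big)\,ds .
\end{equation}
When $f^k$ is the hamiltonian of site $k$, $Y_0$ is the optimal cost of a
controller who observes and acts on the entire system. Four numbers matter.
The first, $\kappa$, is the Lipschitz constant of $\nabla_zf^k$. The others,
$a$, $b$ and $\lambda$, measure the interaction of one site with all sites
through the intensities, the running terms and the final cost respectively.
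The critical horizon is
\begin{equation}\label{Tc}
T_c=T_c(\kappa,a,b,\lambda)=\int_\lambda^\infty\frac{dx}{\kappa x^2+2ax+b}.
\end{equation}
Precise assumptions are given in section \ref{sec-not}. In section
\ref{sec-bsde} we prove that for $T<T_c$ the second differences of the
solution are summable, uniformly in $n$.

In section \ref{sec-alg} we construct the algorithm for $T<T_c$ (Theorem
\ref{th-alg}). For any fixed $\eps$ it computes $Y_0/n$ with error $\eps$,
together with a nearly optimal feedback, at a cost polynomial in $n$. If the
interactions are localized, it computes $Y_0$ itself with error $\eps$ at
cost $(n/\eps)^C$, and any value of $Z$ at cost $\eps^{-C}$. Localized
interactions include all graphs of bounded degree, with no restriction on
their growth, and all summable power laws on a lattice. Decay of correlations
alone does not give this bound, since a neighbourhood which is large enough
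may contain $\eps^{-C}$ sites and cannot be treated by dynamic programming.
Our main tool is a coupling of two copies of the system which performs a
Newton step at nearby sites and a Picard step at distant ones. It turns an
error $\delta$ into $\delta^{1+\alpha}$, for some $\alpha>0$, whenever
$T<T_c$.

In section \ref{sec-hard} we show that $T_c$ cannot be improved (Theorem
\ref{th-hard}). For $T>T_c$ there is a fixed accuracy for $Y_0/n$ which
requires $e^{cn}$ evaluations of $g$, and which is NP-hard to attain on graphs
of bounded degree. We prove this for all parameters with $b>0$. When $a=b=0$
we prove more: for \emph{each} hamiltonian $H$, the problems with $f^k=H$
pass from tractable to intractable at
$$
\kappa(H)\,\lambda\,T=1 ,
$$
where $\kappa(H)$ is the Lipschitz constant of $\nabla H$. Hence a tractable
range of horizons exists if and only if $H$ has a Lipschitz gradient. The
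Lipschitz condition on $H$ itself, which gives well-posedness of the BSDE, is
not enough. For two actions we show that bounding the degree by four does not
help either (Theorem \ref{th-two}), although for small $T$ the sites which
jump then form only small isolated clusters.

Some questions are not settled here. We do not treat $T=T_c$, nor the
optimality of $T_c$ when $b=0<a$. Without localization our bound for an
absolute error is quasi-polynomial in $n$, and we do not know whether it can
be made polynomial. The exponents $C$ have not been optimized, and the lower
bounds concern the worst case in each class.

\section{Notations and basic assumptions}\label{sec-not}

In this section we describe the point processes and the control problem, and
we state the assumptions on the data.

\subsection{Configurations}

We fix $T>0$, a set of sites $I=\{1,\dots,n\}$ and a finite set $F$. The mark
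space is $K=I\times F$. We denote by $\Omega$ the set of finite counting
measures on $[0,T]\times K$, with its usual $\sigma$-algebra. Repeated points
are allowed, and $0$ is the empty configuration. We say that the point
$p=(s,i,y)$ lies at site $i$, and we write $\omega+p$ for $\omega$ with $p$
added. For a function $\Phi$ on $\Omega$ we set
$$
D_p\Phi(\omega)=\Phi(\omega+p)-\Phi(\omega),\qquad
D_{s,k}\Phi=\big(D_{(s,k,y)}\Phi\big)_{y\in F}.
$$
These operators commute. For $z\in\R^F$ we write $|z|=\max_y|z_y|$ and
$|z|_1=\sum_y|z_y|$.

Let $X_t(\omega)$ be the restriction of $\omega$ to $[0,t]\times K$. Under the
reference probability $\P$ the marks $(k,y)\in K$ occur according to
independent Poisson processes of unit rate, and $q$ is the compensated
measure. We use the completed natural filtration.

\subsection{The control problem}\label{sub-control}

Let $U$ be a compact metric space. For $k\in I$ let
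$r^k:[0,T]\times\Omega\times U\to[0,\bar r]^F$ and
$l^k:[0,T]\times\Omega\times U\to\R$ be bounded, measurable, and continuous in
the last variable. A control is a predictable process $u=(u^k)$ with values in
$U^n$. By a change of measure it defines a probability $\P_u$ under which the
mark $(k,y)$ has intensity $r^k_y(t,X_{t-},u^k_t)$. The cost and the
hamiltonians are
\begin{align}
J(u)&=\E_u\Big[\sum_k\int_0^Tl^k(t,X_{t-},u_t^k)\,dt+g(X_T)\Big],\nonumber\\
f^k(t,\omega,z)&=\min_{u\in U}\big\{l^k(t,\omega,u)+z\cdot r^k(t,\omega,u)\big\}.
\label{ham}
\end{align}
We use two facts from \cite{CF} (Theorems 3.4 and 4.6 and Proposition 4.8).
If $g(X_T)$ is square integrable and the $f^k$ are measurable, bounded at
$z=0$ and uniformly Lipschitz in $z$, then \eqref{bsde} has a unique square
integrable solution. If moreover the $f^k$ are given by \eqref{ham}, then
$Y_0=\min_uJ(u)$.

\subsection{Assumptions on the data}

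Let $\bar r,c,\kappa,\lambda>0$ and $a,b\ge0$ be constants, and set
$\bar z=c(1+T)e^{aT}$. The symbol $\nabla$ denotes the gradient in $z$.

\begin{hypothesis}\label{hyp}
The functions $g:\Omega\to\R$ and $f^k:[0,T]\times\Omega\times\R^F\to\R$ are
measurable, and $f^k$ is differentiable in $z$ with
$\nabla f^k\in[0,\bar r]^F$. There are symmetric $n\times n$ matrices
$A,B,G,L$ with nonnegative entries, whose row sums are at most $a,b,\lambda,c$
respectively, such that for all $k,t,\omega,z,z'$, all points $p$ at site $i$
and all points $p'$ at site $j$:
\begin{enumerate}
\item $|D_pg(\omega)|\le c$ and $|D_pD_{p'}g(\omega)|\le G_{ij}$;
\item $|f^k(t,\omega,0)|\le c$ and $|D_pf^k(t,\omega,0)|\le L_{ki}$;
\item $|\nabla f^k(t,\omega,z)-\nabla f^k(t,\omega,z')|_1\le\kappa|z-z'|$ and
$|D_p\nabla f^k(t,\omega,z)|_1\le A_{ki}$;
\item $\sum_k\sup_{|z|\le\bar z}|D_pD_{p'}f^k(t,\omega,z)|\le B_{ij}$.
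\end{enumerate}
\end{hypothesis}

Conditions 2 and 3 imply
\begin{equation}\label{Df}
|D_pf^k(t,\omega,z)|\le L_{ki}+A_{ki}|z| .
\end{equation}
We assume no regularity in $t$ or in the times of the points, and $f^k$ need
not be of the form \eqref{ham}.

For a matrix $M$ with nonnegative entries, $\|M\|_0$ denotes its largest row
sum. Given a metric $d$ on $I$ and $\gamma\ge0$ we set
$$
\|M\|_\gamma=\max_i\sum_je^{\gamma d(i,j)}M_{ij}.
$$
These norms are submultiplicative. The following assumption is in force only
when it is mentioned.

\begin{hypothesis}\label{hyp-loc}
(Localized interactions.) There are a metric $d$ on $I$ and a constant
$\Delta\ge2$ such that $\|A\|_1,\|B\|_1,\|G\|_1,\|L\|_1\le\Delta$ and every
closed ball of radius $R\ge0$ contains at most $\Delta^{R+1}$ sites.
\end{hypothesis}

\begin{remark}\begin{em}
\begin{enumerate}
\item The first inequality in condition 3 holds, for instance, if $U$ is a
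convex set of intensities, $r^k=u$, and $l^k$ is $\kappa^{-1}$-strongly convex
in $u$ for the norm $|\cdot|_1$.

\item Let $I$ be the vertex set of a graph of bounded degree. Suppose that
$g=\sum_kg^k$, and that $g^k$ and $f^k$ depend only on the points at $k$ and
at its neighbours. If $D_pg^k$ and $f^k(\cdot,\cdot,0)$ are bounded, and
$\nabla f^k\in[0,\bar r]^F$ is $\kappa$-Lipschitz, then both hypotheses hold
with constants independent of $n$ and of $T\le1$. This covers networks of
queues with controlled service rates and strongly convex service costs.

\item Hypothesis \ref{hyp} bounds the rows of $V=A+B+G+L$ in $\ell^1$.
Hypothesis \ref{hyp-loc} holds as soon as they are bounded in $\ell^s$ for
some $s\in(0,1)$. Indeed, suppose that $\sum_jV_{ij}^s\le w^s$, and let
$\beta=s/(1-s)$. Give each pair $i\ne j$ with $V_{ij}>0$ the length
$d_{ij}=(1-s)\log(w/V_{ij})+\beta^{-1}\log2$. Then
$\sum_je^{d_{ij}}V_{ij}\le2^{1/\beta}w$ and $\sum_je^{-\beta d_{ij}}\le1/2$.
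Summing over paths, we see that at most $2e^{\beta R}$ sites are within path
distance $R$ of a given site. So we can take for $d$ the minimum of $n$ and
the path distance.
\end{enumerate}
\end{em}\end{remark}

In sections \ref{sec-bsde} and \ref{sec-alg}, a constant means a number which
depends only on $T,|F|,\bar r,c,\kappa,a,b,\lambda$, and on $\Delta$ when
Hypothesis \ref{hyp-loc} is assumed. It never depends on $n$. The constant $C$
may change from line to line.

\section{The backward equation}\label{sec-bsde}

Throughout this section we assume Hypothesis \ref{hyp}. We will evaluate the
solution at perturbed configurations, so we need a version which is defined
for every $\omega$. It is given by the pathwise Hamilton-Jacobi-Bellman
equation
\begin{equation}\label{hjb}
v(t,\omega)=g(\omega)+\sum_k\int_t^Tf^k\big(s,\omega,Z^k(s,\omega)\big)\,ds,
\qquad Z^k(s,\omega):=D_{s,k}v(s,\omega),
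\end{equation}
for $t\in[0,T]$ and $\omega\in\Omega$.

\begin{proposition}
Equation \eqref{hjb} has a unique measurable solution such that $v-g$ is
bounded. The solution of \eqref{bsde} is $Y_t=v(t,X_t)$,
$Z^k_t=Z^k(t,X_{t-})$. In particular $Y_0=v(0,0)$.
\end{proposition}

\proof Written for $w=v-g$, the equation is a fixed point problem in the space
of bounded measurable functions. It is a contraction for the norm
$\sup e^{-\beta(T-t)}|w(t,\omega)|$ when $\beta>2n\bar r|F|$. Between jumps
the process $v(t,X_t)$ has derivative $-\sum_kf^k$, and at a point $(t,k,y)$
it jumps by the $y$-component of $Z^k(t,X_{t-})$. This is \eqref{bsde}. The
solution is square integrable because $Z$ is bounded and $g$ grows at most
linearly in the number of points. \qed

\begin{lemma}\label{lem-max}
Let $w,h$ and $\rho^k$ be bounded measurable functions of $(t,\omega)$, with
$\rho^k\in[0,\bar r]^F$. Suppose that
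$$
w(t,\omega)=w(T,\omega)+\int_t^T\Big(\sum_k\rho^k(s,\omega)\cdot
D_{s,k}w(s,\omega)+h(s,\omega)\Big)\,ds
$$
and that $|h(s,\omega)|\le\bar h(s)$. Then
$|w(t,\omega)|\le\sup|w(T,\cdot)|+\int_t^T\bar h(s)\,ds$.
\end{lemma}

\proof Let $\tilde X$ start from $\omega$ at time $t$ and acquire the point
$(s,k,y)$ with intensity $\rho^k_y(s,\tilde X_{s-})$. Then
$w(s,\tilde X_s)+\int_t^sh(s',\tilde X_{s'})\,ds'$ is a martingale. \qed

The next estimate is the source of the horizon \eqref{Tc}. Dimension-free
bounds on second derivatives of value functions play a similar role for
diffusions in \cite{JL} and \cite{CR}.

\begin{theorem}\label{th-est}
We have $|D_pv|\le\bar z$ for every $p$. Let $M_{ij}$ be the supremum of
$|D_pD_{p'}v(t,\omega)|$ over all $t,\omega$, all $p$ at site $i$ and all $p'$
at site $j$. If $T<T_c$ then $\|M\|_0\le C$. If in addition Hypothesis
\ref{hyp-loc} holds, then $\|M\|_\gamma\le C$ for a constant $\gamma\in(0,1]$.
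\end{theorem}

\proof Let $\zeta(t)$ be the supremum of $|D_pv(s,\omega)|$ over $p,\omega$ and
$s\ge t$. It is finite. We apply $D_p$ to \eqref{hjb}. Since
$D_pZ^k=D_{s,k}D_pv$, the function $w=D_pv$ satisfies the equation of Lemma
\ref{lem-max}. Here $\rho^k$ is an average of $\nabla f^k(s,\omega+p,\cdot)$
along a segment, and
$$
h=\sum_k\Big(f^k\big(s,\omega+p,Z^k(s,\omega)\big)
-f^k\big(s,\omega,Z^k(s,\omega)\big)\Big).
$$
By \eqref{Df}, $|h|\le c+a\zeta(s)$. Hence
$\zeta(t)\le c(1+T)+a\int_t^T\zeta(s)\,ds$, and $\zeta\le\bar z$ by Gronwall's
lemma.

Define $M(t)$ like $M$, using only times $s\ge t$. It is finite, symmetric and
nonincreasing in $t$. Fix $p$ at site $i$ and $p'$ at site $j$, and let
$w=D_pD_{p'}v$. For given $k,s,\omega$, denote by
$f_{00},f_{10},f_{01},f_{11}$ the functions of $z$ obtained from $f^k$ at the
configurations $\omega$, $\omega+p$, $\omega+p'$, $\omega+p+p'$. The values of
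$Z^k$ at these configurations are
$$
z,\qquad z+\alpha,\qquad z+\beta,\qquad z+\alpha+\beta+D_{s,k}w,
$$
where $|z|\le\bar z$, $|\alpha|\le M_{ik}(s)$ and $|\beta|\le M_{kj}(s)$.
Therefore the second difference of the $k$-th integrand in \eqref{hjb} equals
$\rho^k\cdot D_{s,k}w+h^k$, where $\rho^k$ is an average of $\nabla f_{11}$
and
\begin{align*}
h^k&=f_{11}(z+\alpha+\beta)-f_{10}(z+\alpha)-f_{01}(z+\beta)+f_{00}(z)\\
&=\big[f_{11}(z+\alpha+\beta)-f_{11}(z+\alpha)-f_{11}(z+\beta)+f_{11}(z)\big]\\
&\quad+\big[(f_{11}-f_{10})(z+\alpha)-(f_{11}-f_{10})(z)\big]
+\big[(f_{11}-f_{01})(z+\beta)-(f_{11}-f_{01})(z)\big]\\
&\quad+(f_{11}-f_{10}-f_{01}+f_{00})(z).
\end{align*}
The three brackets are bounded by $\kappa|\alpha||\beta|$, $A_{kj}|\alpha|$
and $A_{ki}|\beta|$. The sum over $k$ of the last term is bounded by $B_{ij}$.
Lemma \ref{lem-max} gives the entrywise inequality
\begin{equation}\label{riccati}
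M(t)\le G+\int_t^T\big(\kappa M(s)^2+M(s)A+AM(s)+B\big)\,ds .
\end{equation}
Let $P(x)=\kappa x^2+2ax+b$ and $\mu(t)=\lambda+\int_t^TP(\|M(s)\|_0)\,ds$.
Then $\|M(t)\|_0\le\mu(t)$, so $-\mu'\le P(\mu)$ almost everywhere and
$\int_\lambda^{\mu(0)}dx/P(x)\le T$. Since $T<T_c$, this bounds $\mu(0)$ by a
constant.

Under Hypothesis \ref{hyp-loc}, the inequality $e^{\gamma d}\le1+\gamma e^d$,
valid for $\gamma\in[0,1]$, gives $\|G\|_\gamma\le\lambda+\gamma\Delta$, and
similarly for $A$ and $B$. The function $T_c$ is continuous, so we can choose
$\gamma>0$ with
$T<T_c(\kappa,a+\gamma\Delta,b+\gamma\Delta,\lambda+\gamma\Delta)$. We then
repeat the argument with the norm $\|\cdot\|_\gamma$ in \eqref{riccati}. \qed

\section{Approximation below the critical horizon}\label{sec-alg}

We use the real number model which is customary for Monte Carlo methods. Each
of the following has unit cost: an elementary operation, drawing a uniform
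random variable, adding a point to a stored configuration, and evaluating $g$,
$f^k$ or $\nabla f^k$. Under Hypothesis \ref{hyp-loc}, a ball can be listed at
a cost proportional to its size. The cost of an algorithm is its expected
cost, and its error is the root mean square error.

An \emph{estimator} is a randomized procedure which, given $(s,\omega,k)$,
returns a vector $z\in[-\bar z,\bar z]^F$, using fresh randomness at each call.
It has error $\delta(\cdot)$ if $\E|z-Z^k(s,\omega)|^2\le\delta(s)^2$ for all
inputs. Its cost is the supremum of the cost over all inputs.

\begin{theorem}\label{th-alg}
Suppose that Hypothesis \ref{hyp} holds and that $T<T_c$. Let
$0<\eps\le1/3$.
\begin{enumerate}
\item There are an estimator with error $\eps$, and an algorithm computing
$Y_0$ with error $\eps n$, both of cost at most
$(n/\eps)^{C\log(1/\eps)/\log\log(1/\eps)}$.
\item If Hypothesis \ref{hyp-loc} also holds, these costs can be reduced to
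$\eps^{-C}$ and $n\eps^{-C}$ respectively. In particular, $Y_0$ can be computed
with error $\eps$ at cost $(n/\eps)^C$.
\item For the control problem of subsection \ref{sub-control}, any estimator
with constant error $\delta$ defines a randomized feedback whose cost
functional is at most $Y_0+\kappa T\delta^2n/2$.
\end{enumerate}
\end{theorem}

In the rest of this section we make the assumptions of the theorem and we set
$$
W=(\kappa+\bar r|F|)M+(1+\bar z)A+L .
$$
This matrix is symmetric. By Theorem \ref{th-est} there is a constant $\Lambda$
such that $\|W\|_0\le\Lambda$, and such that $\|W\|_\gamma\le\Lambda$ under
Hypothesis \ref{hyp-loc}.

\subsection{A coupling lemma}

Suppose that an estimator with error $\delta(\cdot)$ is given. Fix $\omega$, a
point $p=(t,i,y_0)$ and sets $S_0\subset S_1\subset I$ with $i\in S_1$. We
construct a random variable $\Xi$ whose mean is close to $D_pv(t,\omega)$.

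We simulate two configurations $X,X'$ on $[t,T]$, starting from $\omega$ and
$\omega+p$. Each mark $(k,y)\in S_1\times F$ has an independent Poisson clock
of rate $\bar r$, and nothing happens at the other sites. Suppose that the
clock $(k,y)$ rings at time $s$. We write
$$
\varphi=f^k(s,X_{s-},\cdot),\qquad \psi=f^k(s,X'_{s-},\cdot),
$$
and we call the estimator at $(s,X_{s-},k)$ and at $(s,X'_{s-},k)$, obtaining
$z$ and $z'$. If $k\in S_0$ we set
\begin{equation}\label{near}
\rho=\nabla\varphi(z),\quad\rho'=\nabla\psi(z'),\quad
h=\big(\psi(z')-\rho'\cdot z'\big)-\big(\varphi(z)-\rho\cdot z\big).
\end{equation}
If $k\in S_1\setminus S_0$ we draw $\vartheta$ uniformly in $[0,1]$ and set
\begin{equation}\label{far}
\rho=\rho'=\nabla\varphi\big(z+\vartheta(z'-z)\big),\qquad
h=\psi(z')-\varphi(z').
\end{equation}
We then draw one uniform variable in $[0,\bar r]$. We add the point $(s,k,y)$
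to $X$ if this variable is below $\rho_y$, and to $X'$ if it is below
$\rho'_y$. The output is
$$
\Xi=g(X'_T)-g(X_T)+\frac1{\bar r|F|}\sum_{\rm rings}h .
$$

Rule \eqref{near} is a step of policy iteration, that is, of Newton's method
(see \cite{PB}). Its error is quadratic in $\delta$ but does not decrease with
the distance from $i$. The error of rule \eqref{far} is linear in $\delta$ but
summable over the sites. The next lemma makes this precise. We denote by
$\xi_s(j)$ the number of points at site $j$ by which $X_s$ and $X'_s$ differ.

\begin{lemma}\label{lem-coupling}
We have $\E\,\Xi^2\le C|S_1|^2$ and
\begin{equation}\label{bias}
|\E\,\Xi-D_pv(t,\omega)|\le\E\int_t^T\Big(\kappa|S_0|\delta(s)^2
+\delta(s)\sum_{k\notin S_0}(W\xi_s)_k+\sum_{k\notin S_1}(W\xi_s)_k\Big)ds .
\end{equation}
The process $\xi(k)$ is constant for $k\notin S_0$. For $k\in S_0$ it increases
by unit jumps, with intensity at most $(W\xi_{s-})_k+2\kappa\delta(s)$.
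\end{lemma}

\proof We have $|h|\le C$, and each ring creates at most one discrepancy. So
$|\Xi|$ is at most $C$ times one plus the number of rings, which gives the
first claim.

Write $Z=Z^k(s,X_{s-})$, $Z'=Z^k(s,X'_{s-})$ and $\xi=\xi_{s-}$. We can pass
from $X_{s-}$ to $X'_{s-}$ by removing and adding one point at a time. This
shows that
\begin{equation}\label{steps}
|Z'-Z|\le(M\xi)_k,\qquad|\nabla\psi-\nabla\varphi|_1\le(A\xi)_k,\qquad
|(\psi-\varphi)(Z')|\le\big((L+\bar zA)\xi\big)_k .
\end{equation}
Let $\E'$ denote the mean over the calls and draws that would be made at a ring
at time $s$, given $X_{s-}$ and $X'_{s-}$. We put $\rho=\rho'=0$ and $h=0$ for
$k\notin S_1$. The intensities of $X$ and $X'$ at site $k$ are $\E'\rho$ and
$\E'\rho'$. We compute the mean increment of $v(s,X'_s)-v(s,X_s)$ over $[t,T]$
by means of \eqref{hjb}, and obtain
$$
\E\,\Xi-D_pv(t,\omega)=\E\int_t^T\sum_ke_k\,ds,\qquad
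e_k=\E'\big[h+\rho'\cdot Z'-\rho\cdot Z\big]-\psi(Z')+\varphi(Z).
$$
For $k\in S_0$,
$$
e_k=\E'\big[\psi(z')+\nabla\psi(z')\cdot(Z'-z')-\psi(Z')\big]
-\E'\big[\varphi(z)+\nabla\varphi(z)\cdot(Z-z)-\varphi(Z)\big],
$$
and each of the two terms is at most $\kappa\delta(s)^2/2$ in absolute value.

For $k\in S_1\setminus S_0$ we use
$\varphi(Z')-\varphi(Z)=\E'\,\nabla\varphi(Z+\vartheta(Z'-Z))\cdot(Z'-Z)$ and
find
\begin{align*}
e_k&=\E'\big[(\psi-\varphi)(z')-(\psi-\varphi)(Z')\big]\\
&\quad+\E'\big[\nabla\varphi(z+\vartheta(z'-z))
-\nabla\varphi(Z+\vartheta(Z'-Z))\big]\cdot(Z'-Z).
\end{align*}
By \eqref{steps},
$|e_k|\le\delta(s)(A\xi)_k+\kappa\delta(s)(M\xi)_k\le\delta(s)(W\xi)_k$.

For $k\notin S_1$ we have $|e_k|=|\psi(Z')-\varphi(Z)|\le(W\xi)_k$, by
\eqref{steps} and because $|\nabla\varphi|_1\le\bar r|F|$. This proves
\eqref{bias}.

Finally, discrepancies are created at site $k$ with intensity
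$\E'|\rho-\rho'|_1$. This vanishes outside $S_0$. On $S_0$ it is at most
$(A\xi)_k+\kappa(|Z'-Z|+2\delta(s))$. \qed

For $\eta\in(0,1]$ we now define the \emph{improved estimator} with parameters
$(S_0,S_1,\eta)$, where the two sets may depend on $i$. Given $(t,\omega,i)$,
for each $y_0\in F$ it averages $\lceil C|S_1|^2\eta^{-2}\rceil$ independent
copies of $\Xi$ and projects the result on $[-\bar z,\bar z]$. By Theorem
\ref{th-est} the projection does not increase the error. So, for a suitable
$C$, the error is at most $\eta$ plus the supremum over $\omega,i,y_0$ of the
right-hand side of \eqref{bias}. If the given estimator has cost
${\cal C}\ge1$, the improved one has cost at most
\begin{equation}\label{cost}
C\max_i|S_1|^3\,\eta^{-2}\,{\cal C}.
\end{equation}

\subsection{Proof of Theorem \ref{th-alg}}

\noindent{\it Step 1: the estimator for general data.} We take $S_0=\emptyset$
and $S_1=I$. Then $\xi_s$ is constant and equal to the $i$-th unit vector, so
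the improved estimator has error at most $\eta+\Lambda\int_t^T\delta(s)\,ds$.
We start from the estimator which returns $0$, whose error is $\bar z$. By
induction, after $\ell$ improvements the error is at most
\begin{equation}\label{picard}
\bar z\,\frac{(\Lambda(T-t))^\ell}{\ell!}+\eta\,e^{\Lambda(T-t)}.
\end{equation}
This is at most $\eps$ if $\eta=\eps e^{-\Lambda T}/2$ and $\ell$ is a suitable
integer not exceeding $C\log(1/\eps)/\log\log(1/\eps)$. By \eqref{cost} the
cost is at most $(Cn^3\eps^{-2})^\ell$.

\medskip\noindent{\it Step 2: localized data, fixed accuracy.} In this step and
the next we assume Hypothesis \ref{hyp-loc}. We set
$\Phi(s)=\E\sum_je^{\gamma d(i,j)}\xi_s(j)$. By the triangle inequality and the
symmetry of $W$,
\begin{equation}\label{tail}
\E\sum_ke^{\gamma d(i,k)}(W\xi_s)_k\le\Lambda\Phi(s),\qquad
\E\sum_{k:\,d(i,k)>R}(W\xi_s)_k\le\Lambda e^{-\gamma R}\Phi(s).
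\end{equation}
We take $S_0=\emptyset$, so that $\Phi=1$. We let $S_1$ be the ball with centre
$i$ and with a radius $R$ such that $T\Lambda e^{-\gamma R}\le\eta$. Then
\eqref{picard} holds with $2\eta$ in place of $\eta$. Hence, for every constant
$\delta_0>0$, there is an estimator with error $\delta_0$ and constant cost.

\medskip\noindent{\it Step 3: localized data, superlinear improvement.} Suppose
that the given estimator has constant error $\delta\le1/2$. We let $S_0$ and
$S_1$ be the balls with centre $i$ and radii
$$
R_0=\frac{\log(1/\delta)}{\gamma+\log\Delta},\qquad
R_1=\frac{2\log(1/\delta)}\gamma,
$$
and we take $\eta=\delta^2$. Define $\alpha\in(0,1/2)$ by
$2\alpha=\gamma/(\gamma+\log\Delta)$. Then
$$
e^{-\gamma R_0}=\delta^{2\alpha},\qquad
\delta\,e^{\gamma R_0}|S_0|\le\Delta,\qquad
e^{-\gamma R_1}=\delta^2,\qquad|S_1|\le\delta^{-C}.
$$
The last statement of Lemma \ref{lem-coupling} and \eqref{tail} give
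$$
\Phi(s)\le1+\int_t^s\big(\Lambda\Phi(s')
+2\kappa\delta\,e^{\gamma R_0}|S_0|\big)\,ds',
$$
so that $\Phi\le(1+2\kappa\Delta T)e^{\Lambda T}$. By \eqref{bias} and
\eqref{tail}, the improved estimator has error at most
$$
\delta^2+C\big(\delta^2|S_0|+\delta e^{-\gamma R_0}+e^{-\gamma R_1}\big)
\le C_1\delta^{1+2\alpha}.
$$
By \eqref{cost} the cost is multiplied by at most $\delta^{-C_2}$. Here $C_1$
and $C_2$ are constants.

Fix a constant $\delta_0\le1/2$ with $C_1\delta_0^\alpha\le1$. Starting from the
estimator of Step 2, we obtain estimators with errors
$\delta_\ell=\delta_0^{(1+\alpha)^\ell}$ and costs at most
$$
C\prod_{j<\ell}\delta_j^{-C_2}\le C\,\delta_\ell^{-C_2/\alpha}.
$$
Let $\ell$ be the first index with $\delta_\ell\le\eps$. Then either $\ell=0$
or $\delta_\ell>\eps^{1+\alpha}$. In both cases the cost is at most
$\eps^{-C}$.

\medskip\noindent{\it Step 4: the value and the feedback.} Take an estimator
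with constant error $\delta$. We simulate a single configuration $X$ on
$[0,T]$, starting from $0$, with clocks at all sites. At each ring we use
$\rho=\nabla\varphi(z)$ and $h=\varphi(z)-\rho\cdot z$, and we output
$\Xi_0=g(X_T)+(\bar r|F|)^{-1}\sum h$. The computation made for $k\in S_0$ in
Lemma \ref{lem-coupling}, and the bound on the number of rings, give
\begin{equation}\label{value}
|\E\,\Xi_0-Y_0|\le\kappa T\delta^2n/2,\qquad\E|\Xi_0-g(0)|^2\le Cn^2 .
\end{equation}
We choose $\delta=\eps/C$ and average $C\eps^{-2}$ independent copies of
$\Xi_0$. This computes $Y_0$ with error $\eps n$, using on average at most
$Cn\eps^{-2}$ calls to the estimator. Statements 1 and 2 follow. The last
claim of statement 2 is obtained by replacing $\eps$ with $\eps/n$.

In the control problem, let $u$ attain the minimum in \eqref{ham} at the point
$z$. The affine function $z'\mapsto l^k+z'\cdot r^k$ associated with $u$
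touches the differentiable function $\varphi$ from above at $z$. Therefore
$r^k=\rho$ and $l^k=h$. So $X$ is the system governed by the randomized feedback
which selects this $u$, and $\E\,\Xi_0$ is the corresponding cost functional.
Statement 3 follows from \eqref{value}. \qed

\begin{remark}\begin{em}
The condition $T<T_c$ was used only to bound $M$. The same algorithms work on
any horizon for which $\|M\|_0$, or $\|M\|_\gamma$, can be bounded
independently of $n$ by other means.
\end{em}\end{remark}

\section{Intractability above the critical horizon}\label{sec-hard}

\subsection{The results}

We call a class of control problems \emph{intractable} if there exist $\eps>0$
and an integer $m$ with the following two properties.
\begin{enumerate}
\item[(I1)] Let $n$ be a multiple of $m$. Consider a randomized algorithm which
has access to $g$ only through evaluations, and which computes $Y_0$ with error
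$\eps n$ for all members of the class with $n$ sites. Then, for some member,
its expected number of evaluations is at least $\frac12e^{n/(8m)}$.
\item[(I2)] It is NP-hard to approximate $Y_0$ within $\eps n$ on a subfamily
in which the matrices of Hypothesis \ref{hyp} are supported on the diagonal and
on the edges of a graph of degree less than $4m$.
\end{enumerate}
In (I2) the input is a graph, and the data are built from it using finitely many
fixed functions and numbers. This subfamily has localized interactions. Thus
(I1) and (I2) are the counterparts of statements 1 and 2 of Theorem
\ref{th-alg}.

When $r^k=r(u)$ and $l^k=l(u)$ depend on the action only, all the $f^k$ are
equal to
\begin{equation}\label{H}
H(z)=\min_{u\in U}\{l(u)+z\cdot r(u)\}.
\end{equation}
We denote by $\kappa(H)$ the Lipschitz constant of $\nabla H$ from $|\cdot|$ to
$|\cdot|_1$, with $\kappa(H)=\infty$ if $H$ does not have a Lipschitz gradient.
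Here we may take $a=b=0$, so Theorem \ref{th-alg} applies when
$\kappa(H)\lambda T<1$.

\begin{theorem}\label{th-hard}
Let $T,\lambda>0$.
\begin{enumerate}
\item Let $H$ be any hamiltonian of the form \eqref{H} with
$\kappa(H)\lambda T>1$. For a suitable $c$, the class of problems with $f^k=H$
and with $g$ satisfying condition 1 of Hypothesis \ref{hyp} is intractable.
\item Let $\kappa>0$, $a\ge0$, $b>0$ and $T>T_c(\kappa,a,b,\lambda)$. For
suitable $\bar r$ and $c$, the class of control problems with $|F|=1$
satisfying Hypothesis \ref{hyp} is intractable.
\end{enumerate}
\end{theorem}

If $U$ is finite and $H$ is not affine, then $\kappa(H)=\infty$ and statement 1
applies for every $T>0$. The degree in (I2) depends on $T$, however. The next
result removes this dependence in the simplest model, where points occur at
unit rate at each site and the controller chooses their marks.

\begin{theorem}\label{th-two}
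Let $F=\{0,1\}$ and $f^k(z)=\min(z_0,z_1)$. For all $T,\lambda>0$ there is
$\eps>0$ such that it is NP-hard to approximate $Y_0$ within $\eps n$, for costs
$g$ satisfying condition 1 of Hypothesis \ref{hyp} with $c=\lambda$ and with
$G$ supported on the diagonal and on the edges of a graph of degree at most
four.
\end{theorem}

For Theorem \ref{th-hard} we build a group of sites with two optimal
behaviours, and we couple many copies of it weakly. The use of such a gadget to
encode the maximum cut problem is borrowed from the hardness proofs for spin
systems in \cite{S}, \cite{SS}, \cite{GKK}. Our task is to show that a gadget
exists as soon as $T>T_c$.

\subsection{A reduction lemma}

Let $Q\subset\R^F\times\R$ be compact and convex, and let $\sigma,z^0\in\R^F$
with $|\sigma|\le1$. Let $\beta:[0,T]\times\R\to\R^F$ and
$\chi:[0,T]\times\R\to\R$ be bounded and Lipschitz, with
$\rho+\beta(t,x)\in[0,\bar r]^F$ for all $(\rho,\ell)\in Q$. Let $\psi:\R\to\R$
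be Lipschitz, and suppose that $\psi'$ is Lipschitz with constant
$\lambda_1<\lambda$. We consider the deterministic problem of minimizing
\begin{equation}\label{det}
\begin{gathered}
j=\int_0^T\Big(\ell_t+\chi(t,x_t)+z^0\cdot\big(\rho_t+\beta(t,x_t)\big)\Big)dt
+\psi(x_T),\\
\text{where}\quad\dot x_t=\sigma\cdot\big(\rho_t+\beta(t,x_t)\big),\quad x_0=0,
\end{gathered}
\end{equation}
over measurable maps $(\rho,\ell):[0,T]\to Q$. Its value is denoted $j^*$. We
say that the problem has a \emph{double well} if it has two optimal trajectories
$x^+,x^-$ with $x^+_\tau\ne x^-_\tau$ for some $\tau$. In that case we fix a
smooth compactly supported function $\Theta:\R\to[-1,1]$ with
$\Theta(x_\tau^\pm)=\pm1$.

Now let $n=mN$, and divide the sites into groups $I_1,\dots,I_N$ of size $m$.
Let $x^\nu_t(\omega)$ be the sum of $\sigma_y/m$ over the points $(s,k,y)$ of
$\omega$ with $s\le t$ and $k\in I_\nu$. We call a function
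$\Gamma\in C^2([-1,1]^N)$ admissible if it attains its minimum at a vertex of
the cube and if, for every $\nu$,
$$
\sup|\partial_\nu\Gamma|\le6,\qquad
\sum_{\nu'}\sup|\partial_\nu\partial_{\nu'}\Gamma|\le24 .
$$
For admissible $\Gamma$ and $\theta>0$ we define a control problem with action
space $Q$ by
\begin{equation}\label{pop}
\begin{gathered}
r^k=\rho+\beta(t,x^\nu_t),\qquad l^k=\ell+\chi(t,x^\nu_t),\qquad
k\in I_\nu,\ (\rho,\ell)\in Q,\\
g_\Gamma(\omega)=\sum_{(s,k,y)\in\omega}z^0_y+m\sum_\nu\psi(x^\nu_T)
+\theta m\,\Gamma\big(\Theta(x^1_\tau),\dots,\Theta(x^N_\tau)\big).
\end{gathered}
\end{equation}
A new point changes only the variables of its own group, and by at most $1/m$.
Hence
$$
|D_pg_\Gamma|\le|z^0|+\|\psi'\|_\infty+6\theta\|\Theta'\|_\infty,
$$
and the second differences of $g_\Gamma$ are bounded by a symmetric matrix with
row sums at most
$$
\lambda_1+\theta\big(24\|\Theta'\|_\infty^2+6\|\Theta''\|_\infty\big).
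$$
We fix $\theta\in(0,1]$, independent of $m,N,\Gamma$, so small that $g_\Gamma$
satisfies condition 1 of Hypothesis \ref{hyp} with the given $\lambda$ and with
any $c\ge|z^0|+\|\psi'\|_\infty+1$.

\begin{lemma}\label{lem-red}
If \eqref{det} has a double well, then the family of problems \eqref{pop} is
intractable.
\end{lemma}

\proof We first prove that
\begin{equation}\label{lln}
\Big|\frac{Y_0}n-j^*-\frac\theta N\min\Gamma\Big|\le\frac{C_0}{\sqrt m},
\end{equation}
with $C_0$ independent of $m,N,\Gamma$. Fix a control $u$, and let
$(\rho^\nu_t,\ell^\nu_t)\in Q$ be the average of the actions in the group
$I_\nu$. Under $\P_u$,
$$
x^\nu_t=\int_0^t\sigma\cdot\big(\rho^\nu_s+\beta(s,x^\nu_s)\big)\,ds
+{\cal M}^\nu_t,
$$
where ${\cal M}^\nu$ is a martingale with
$\E_u|{\cal M}^\nu_T|^2\le\bar r|F|T/m$. For each $\omega$, let $\tilde x^\nu$
and $j^\nu$ be the trajectory and the cost in \eqref{det} corresponding to
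$(\rho^\nu,\ell^\nu)$. Gronwall's lemma and Doob's inequality give
$\E_u\sup_t|x_t^\nu-\tilde x_t^\nu|=O(m^{-1/2})$, uniformly in $u$. The mean of
the first sum in $g_\Gamma$ is $\E_u\sum_k\int_0^Tz^0\cdot r^k\,dt$. All the
functions involved are Lipschitz in each $x^\nu$, and therefore
$$
\bigg|\frac{J(u)}n-\frac1N\,\E_u\Big[\sum_\nu j^\nu+\theta\,
\Gamma\big(\Theta(\tilde x^1_\tau),\dots,\Theta(\tilde x^N_\tau)\big)\Big]\bigg|
\le\frac{C_0}{\sqrt m}.
$$
The expression in square brackets is always at least $Nj^*+\theta\min\Gamma$.
Equality holds if we choose a vertex minimizing $\Gamma$ and let all sites of
each group use the deterministic control producing $x^+$ or $x^-$, according to
the corresponding coordinate of the vertex. This proves \eqref{lln}.

{\it Proof of (I1).} For $s\in\{-1,1\}^N$ let
$$
\Gamma_s(w)=-8N\Big(\frac{s\cdot w}N-\frac12\Big)_+^3,\qquad w\in[-1,1]^N .
$$
This function is admissible, with minimum $-N$ at $w=s$. The function $\Gamma=0$
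is admissible too. Let $g_s$ and $g_0$ be the corresponding final costs; the
hamiltonians are the same for all of them. Suppose that
$C_0/\sqrt m\le\theta/4$ and $\eps\le\theta/16$. By \eqref{lln} the values for
$g_0$ and $g_s$ differ by at least $\theta n/2$. By Chebyshev's inequality, an
algorithm with error $\eps n$ is off by $\theta n/4$ or more with probability
at most $1/16$.

Choose $s$ uniformly at random, and run the algorithm on $g_0$ and on $g_s$ with
the same internal randomness. The two outputs differ with probability at least
$7/8$. They can differ only if the run on $g_0$, which is independent of $s$,
evaluates the cost at some $\omega$ with $g_s(\omega)\ne g_0(\omega)$. For a
fixed $\omega$ this requires $s\cdot w>N/2$ for a fixed $w\in[-1,1]^N$, which
has probability at most $e^{-N/8}$ by Hoeffding's inequality. So the expected
number of evaluations in the run on $g_0$ is at least $\frac78e^{N/8}$.

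{\it Proof of (I2).} By \cite{BK} there is $\eps_0>0$ such that it is NP-hard to
approximate within $\eps_0N$ the maximum cut of a $3$-regular graph on $N$
vertices. Given such a graph, let $\Gamma(w)$ be the sum of $w_\nu w_{\nu'}$ over
its edges. This function is affine in each variable and admissible, and
$\min\Gamma$ equals $3N/2$ minus twice the maximum cut. Two sites interact only
if their groups are equal or adjacent, so the degree is less than $4m$. By
\eqref{lln}, an approximation of $Y_0$ within $\eps n$ gives the maximum cut
within $N(\eps+C_0/\sqrt m)/(2\theta)$. For small $\eps$ and large $m$ this is
less than $\eps_0N/2$, which leaves room to replace $j^*$ and $\theta$ by fixed
rational numbers. \qed

\subsection{Proof of Theorem \ref{th-hard}}

By Lemma \ref{lem-red} it is enough to construct a double well for which the
problems \eqref{pop} belong to the given class.

\medskip\noindent{\it Statement 1.} Choose $\lambda_1\in(0,\lambda)$ such that
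$\kappa_1:=1/(\lambda_1T)<\kappa(H)$. We claim that there exist $z^0$ and
$\sigma$, with $|\sigma|\le1$, for which the function
$$
\Psi(s)=T\,H(z^0+s\sigma)+\frac{s^2}{2\lambda_1},\qquad s\in\R,
$$
is not convex. Suppose the contrary. Since $H$ is concave, the Hessian
${\cal H}$ of any mollification of $H$ then satisfies
$-\kappa_1\le\sigma\cdot{\cal H}\sigma\le0$ for all $|\sigma|\le1$. The
Cauchy-Schwarz inequality for the nonnegative form $-{\cal H}$ gives
$|\sigma\cdot{\cal H}\sigma'|\le\kappa_1$ for $|\sigma|,|\sigma'|\le1$. So the
gradients of the mollifications are $\kappa_1$-Lipschitz from $|\cdot|$ to
$|\cdot|_1$. They are also uniformly bounded. By the Arzel\`a-Ascoli theorem
$H$ is $C^1$ and $\kappa(H)\le\kappa_1$, a contradiction.

The function $\Psi$ is continuous, superlinear and not convex. Its convex
envelope is therefore affine on some nontrivial bounded interval $[s^-,s^+]$,
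and coincides with $\Psi$ at the endpoints. We write the slope as
$s_0/\lambda_1$. Then $s^-$ and $s^+$ are both global minimizers of
$$
\Psi_0(s)=T\,H(z^0+s\sigma)+\frac{(s-s_0)^2}{2\lambda_1}.
$$
Let $Q$ be the convex hull of $\{(r(u),l(u)):u\in U\}$, and let $\beta=0$ and
$\chi=0$. The hamiltonians of \eqref{pop} are then equal to $H$. On the interval
$|x|\le\bar r|F|T$, which contains all values of $x_T$ in \eqref{det}, we set
$$
\psi(x)=s_0x-\frac{\lambda_1x^2}2
=\min_{s\in\R}\Big\{sx+\frac{(s-s_0)^2}{2\lambda_1}\Big\}.
$$
Outside this interval we extend $\psi$ to a $C^1$ function which is affine on
each side. The cost of any control in \eqref{det} is
$$
j=\min_{s\in\R}\Big\{\int_0^T\big(\ell_t+(z^0+s\sigma)\cdot\rho_t\big)\,dt
+\frac{(s-s_0)^2}{2\lambda_1}\Big\},
$$
and the minimum is attained only at $s=s_0-\lambda_1x_T$. Exchanging the two
minimizations we obtain $j^*=\min\Psi_0$. Take a constant control which attains
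the minimum defining $H(z^0+s^\pm\sigma)$. For this control the expression in
braces equals $j^*$ at $s=s^\pm$. Hence the control is optimal, and its
trajectory satisfies $x^\pm_T=(s_0-s^\pm)/\lambda_1$. This is a double well with
$\tau=T$.

\medskip\noindent{\it Statement 2.} Choose $b_1\in(0,b)$ and
$\lambda_1\in(0,\lambda)$ such that $T_1:=T_c(\kappa,a,b_1,\lambda_1)<T$. We set
$c=\lambda+2b+1$, which determines $\bar z$. We then choose $S>0$ with
$a\bar z/S\le b-b_1$, and we set $\rho_0=aS+1$ and $\bar r=2\rho_0$. We take
$\sigma=1$ and $z^0=0$, and we let $Q$ be the convex hull of
$\{(\rho,\rho^2/(2\kappa)):|\rho|\le1\}$. Finally,
\begin{gather*}
\beta(t,x)=\rho_0+aS\tanh\frac{x-\rho_0t}S,\\
\chi(t,x)=b_1\big(\cos(x-\rho_0t)-1\big),\qquad
\psi(x)=\lambda_1\big(\cos(x-\rho_0T)-1\big).
\end{gather*}
For $k\in I_\nu$ the hamiltonian is
$$
f^k=\beta(t,x_t^\nu)\,z+\chi(t,x_t^\nu)
+\min_{|\rho|\le1}\Big\{\rho z+\frac{\rho^2}{2\kappa}\Big\}.
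$$
Its derivative in $z$ is $\kappa$-Lipschitz and takes values in $[0,\bar r]$. We
have $|\partial_x\beta|\le a$, $|\partial_x^2\beta|\le a/S$, $|\chi|\le2b_1$ and
$|\partial_x\chi|,|\partial^2_x\chi|\le b_1$. So Hypothesis \ref{hyp} holds with
$A_{ij}=a/m$, $L_{ij}=b_1/m$ and $B_{ij}=(a\bar z/S+b_1)/m$ for $i,j$ in the
same group, the other entries being zero.

In \eqref{det} it is optimal to take $\ell_t=\rho_t^2/(2\kappa)$. In terms of
$\eta_t=x_t-\rho_0t$ the problem becomes
\begin{gather*}
j(\rho)=\int_0^T\Big(\frac{\rho_t^2}{2\kappa}+b_1(\cos\eta_t-1)\Big)dt
+\lambda_1(\cos\eta_T-1),\\
\dot\eta=\rho+aS\tanh(\eta/S),\qquad\eta_0=0,\qquad|\rho|\le1 .
\end{gather*}
A minimizer exists, because the set of controls is weakly compact in $L^2$ and
$j$ is weakly lower semicontinuous on it. Replacing $\rho$ by $-\rho$ changes
the sign of $\eta$ and leaves $j$ unchanged. If $j^*<0$, an optimal $\eta$ is
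not identically zero, and we obtain a double well.

It remains to prove that $j^*<0$. For bounded $\rho$ we have
$j(s\rho)=\frac12s^2{\cal Q}(\rho)+o(s^2)$ as $s\to0$, where
$$
{\cal Q}(\rho)=\int_0^T\Big(\frac{\rho_t^2}\kappa-b_1\zeta_t^2\Big)dt
-\lambda_1\zeta_T^2,\qquad\dot\zeta=a\zeta+\rho,\quad\zeta_0=0 .
$$
Let $\pi$ solve $-\dot\pi=\kappa\pi^2+2a\pi+b_1$ with $\pi_T=\lambda_1$. Then
$\pi_t\to\infty$ as $t$ decreases to $t_0=T-T_1>0$. For $t_1\in(t_0,T)$ we
choose $\rho$ so that $\zeta_t=t/t_1$ on $[0,t_1]$, and we take
$\rho=\kappa\pi\zeta$ on $[t_1,T]$. On the second interval
$\frac d{dt}(\pi\zeta^2)=\rho^2/\kappa-b_1\zeta^2$. Consequently
$$
{\cal Q}(\rho)=\int_0^{t_1}\Big(\frac{\rho_t^2}\kappa-b_1\zeta_t^2\Big)dt
-\pi_{t_1}\le\frac T\kappa\Big(\frac1{t_0}+a\Big)^2-\pi_{t_1},
$$
which is negative for $t_1$ close to $t_0$. \qed

\subsection{Proof of Theorem \ref{th-two}}

We consider formulas in conjunctive normal form with $N$ variables and $5N/3$
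clauses, in which each clause contains three distinct variables and each
variable occurs in five clauses. By \cite{Fe}, Proposition 2.1.2, there is
$\eps_1>0$ such that it is NP-hard to distinguish satisfiable formulas from
those in which every assignment falsifies at least a fraction $\eps_1$ of the
clauses.

Fix $m\ge5$ with $e^{-mT/2}\le\eps_1/6$. We represent each variable by a path of
$m$ sites, so that $n=mN$. The \emph{value} of a site is the mark of its
earliest point, the smaller mark being taken in case of a tie. A site with no
points has no value. We impose two kinds of constraints. Consecutive sites of a
path must have equal values. Each clause must be satisfied by the values of
three designated sites, one in the path of each of its variables, and different
clauses use different sites. A constraint is \emph{violated} if all its sites
have a value and it is false. We let $g$ be $\lambda/14$ times the number of
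violated constraints.

Each site belongs to at most two constraints of size two and one of size three,
so the interaction graph has degree at most four. The second differences of the
indicator of a violation are bounded by $2$, and they vanish unless both points
lie at sites of that constraint. Hence $|D_pg|\le\lambda$, and we can choose $G$
with row sums at most $2(2+2+3)\lambda/14=\lambda$.

The hamiltonian corresponds to $U=F$, $r_y(u)=1_{y=u}$ and $l=0$. If the formula
is satisfiable, the controller marks all points according to a satisfying
assignment, and $Y_0=0$.

Suppose instead that every assignment falsifies at least $5\eps_1N/3$ clauses,
and fix any control $u$. The total intensity at each site equals one. So under
$\P_u$ the counting processes of the sites are independent Poisson processes of
unit rate with respect to the filtration (Watanabe's theorem, see \cite{B}).
Call a path active if it contains a point by time $T/2$. To each variable with an
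active path we assign the value, at time $T/2$, of the first site of the path
which has one. Call a clause bad if its three paths are active and it is false
under this assignment. The expected number of bad clauses is at least
$$
\frac{5\eps_1N}3-5Ne^{-mT/2}\ge\frac{5\eps_1N}6 .
$$
Given the history up to time $T/2$, all $3m$ sites in the paths of a bad clause
have a value at time $T$ with probability at least $\alpha=(1-e^{-T/2})^{3m}$.
Values never change once they exist. So in that event either the clause or an
equality constraint on one of its paths is violated. Each constraint is counted
in this way for at most five clauses. Therefore
$$
J(u)\ge\frac\lambda{14}\cdot\frac{\alpha\eps_1N}6
=\frac{\lambda\alpha\eps_1}{84\,m}\,n
$$
for every $u$, and the theorem holds with any
$\eps<\lambda\alpha\eps_1/(168m)$. \qed

\end{document}
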